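\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathsf{E}}
\newcommand{\T}{\intercal}
\newcommand{\tth}{\widetilde\theta}
\newcommand{\half}{\tfrac12}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\Real}{\operatorname{Real}}

\title{Mean-Square Error Bounds for Linear Stochastic Approximation\\
from a Single Covariance Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Devraj, Bu\v{s}i\'c and Meyn determined the mean-square error of linear
stochastic approximation with step-size $1/n$ and noise generated by a
$V$-uniformly ergodic Markov chain. This paper gives a short, self-contained
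proof of their theorem under the same assumptions. The second moment of the
iterates is shown to satisfy the recursion familiar from white noise, with a
forcing term that tends to the asymptotic covariance of the noise. Both the
$1/n$ regime and the slow regime, including its lower bound, are read off from
this recursion. Poisson's equation, martingales and ODE approximations are not
needed. The argument also yields an explicit remainder exponent, a positive
limit in the slow regime, and the $n^{-2}$ term of the expansion.
\end{abstract}

\section{Introduction}

Near a root $\theta^*$, the error $\tth_n=\theta_n-\theta^*$ of a stochastic
approximation (SA) algorithm \cite{RM} is modeled by the linear recursion
\begin{equation}\label{e:SA}
\tth_{n+1}=\tth_n+\alpha_{n+1}\bigl[A\tth_n+\Delta_{n+1}\bigr],
\qquad \alpha_n=1/n,
\end{equation}
where $A$ is a $d\times d$ matrix and the noise $\Delta_n=f(\Phi_n)$ is a
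function of a Markov chain. The object of interest is the matrix
$\Cov(\theta_n):=\E[\tth_n\tth_n^\T]$, whose trace is the mean-square error.

The main theorem of Chen, Devraj, Bu\v{s}i\'c and Meyn \cite[Thm.~2.4]{CDBM}
describes two regimes. If $\half I+A$ is Hurwitz (all its eigenvalues have
negative real part), then for some $\delta>0$,
\begin{equation}\label{e:first}
\Cov(\theta_n)=n^{-1}\Sigma_\theta+O(n^{-1-\delta}).
\end{equation}
Here $\Sigma_\theta$ is obtained from the asymptotic covariance $\Sigma_\Delta$
of the noise by solving the Lyapunov equation
\begin{equation}\label{e:lyap}
[\half I+A]\Sigma_\theta+\Sigma_\theta[\half I+A]^\T+\Sigma_\Delta=0.
\end{equation}
If instead the noise excites an eigenvalue of $A$ with real part
$-\varrho_0\in(-\half,0)$, then the mean-square error in that direction decays
at the slower rate $n^{-2\varrho_0}$. The same paper refines \eqref{e:first} when
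$I+A$ is Hurwitz \cite[Thm.~2.11]{CDBM}:
\begin{equation}\label{e:second}
\Cov(\theta_n)=n^{-1}\Sigma_\theta+n^{-2}\Sigma_{\theta,2}+O(n^{-2-\delta}).
\end{equation}

The purpose of the present paper is to derive all three statements from one
elementary computation, which is easiest to see in a special case.

\subsection{Markov Chain Monte Carlo}

When $A=-I$, the recursion \eqref{e:SA} computes a sample mean, and
$S_n=n\tth_n$ equals $\Delta_1+\dots+\Delta_n$. The increment of
$\E[S_nS_n^\T]$ is a sum of correlations between $\Delta_n$ and its past, and it
converges to $\Sigma_\Delta$. This is the textbook calculation of the variance
of a Monte Carlo estimate.

For general $A$, the vector $S_n$ is a weighted sum of the noise, and for each
fixed lag $j$ the weight on $\Delta_{n-j}$ is $I+O(1/n)$. Correlations decay
geometrically in $j$, while the weights grow at most polynomially. The weights
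therefore have almost no effect on $\E[S_n\Delta_n^\T]$, and the textbook
calculation survives. This is the only probabilistic input to the proof.

\subsection{Literature Survey}

The proof in \cite{CDBM} uses Poisson's equation, following M\'etivier and
Priouret \cite{MP}, to split the error into three sequences. These are estimated
separately, by an ODE approximation and by Lyapunov inequalities. The lower
bound in the slow regime has its own proof \cite[Appendix~A.5]{CDBM}, based on
almost sure convergence of a random series, conditional variance estimates and
Gershgorin's theorem. The expansion \eqref{e:second} requires a second Poisson
equation and a splitting into five sequences.

Related work on Markovian noise has mostly pursued more general algorithms.
Two-time-scale linear SA is studied in \cite{Kaledin,HKM}; the second of these
papers obtains the exact leading covariance for finite state chains, again
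through Poisson's equation. Nonlinear SA is treated in \cite{BCDKM,LM} by noise
decompositions, under a drift condition stronger than $V$-uniform ergodicity.
An elementary approach based on averaging the noise is developed in
\cite{Chandak} for martingale differences, and in \cite{CYOB} for noise
described by its autocovariances; these papers give upper bounds on the order of
the error. The three regimes of Theorem~\ref{t:main} below have well-known
counterparts for convergence in distribution and almost surely \cite{Zhang}.

The tools used here are classical. The analysis of SA through moment recursions
is due to Chung \cite{Chung}, and Proposition~\ref{t:chung} is a matrix form of
his lemma. Approximating the error covariance by a deterministic recursion under
dependent noise is an established idea in adaptive filtering \cite{GL}.
Normalization by a product, as in \eqref{e:incr}, is routine for urns and
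reinforced walks; see for instance \cite{Bercu}. The closest precedent is
\cite[Appendix~A.2]{CDBM} itself, where a covariance recursion and a positivity
argument are applied to the martingale component of the error. The
simplification offered here is to apply them to the whole error.

\subsection{Contributions}

Proposition~\ref{t:forcing} shows that the second moment of $S_n=n\tth_n$ obeys
the white-noise recursion, with forcing term $\Sigma_\Delta+O(1/n)$. Its proof
needs neither stability of $A$ nor an a priori bound on the error. The
consequences are as follows.
\begin{enumerate}
\item[(i)] The bound \eqref{e:first} follows on subtracting $n\Sigma_\theta$
from this recursion. The range of $\delta$ is explicit.
\item[(ii)] In the slow regime, a rescaling of the mean-square error is a
non-negative sequence whose increments are summable and eventually positive.
This gives the upper and lower bounds together, in the stronger form of a finite
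positive limit. The boundary case $\varrho_0=\half$ is covered as well.
\item[(iii)] Retaining one more term in the forcing gives \eqref{e:second}.
\end{enumerate}
The separate results of \cite[Thms.~2.6 and 2.7]{CDBM}, in which $A$ is replaced
by a random matrix, are not considered.

\section{Mean Square Convergence}

\subsection{Notation and Background}

Let $\{\Phi_n\}$ be a Markov chain with transition kernel $P$ on a Polish space
$\mathsf Z$. Fix a measurable function $V\colon\mathsf Z\to[1,\infty)$, and write
$\|g\|_V=\sup_z|g(z)|/V(z)$. The assumptions are those of \cite{CDBM}.

\paragraph{Assumptions:}
\begin{itemize}
\item[\textbf{(A1)}] The chain is $V$-uniformly ergodic. That is, it has an
invariant probability measure $\pi$ with $\pi(V)<\infty$, and there are
$\rho\in(0,1)$ and $K_V<\infty$ such that, whenever $\|g\|_V<\infty$,
\begin{equation}\label{e:Vuni}
|P^ng(z)-\pi(g)|\le K_V\|g\|_V\,\rho^n\,V(z),\qquad z\in\mathsf Z,\ n\ge0 .
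\end{equation}
\item[\textbf{(A2)}] The matrix $A$ is Hurwitz, and $\alpha_n=1/n$.
\item[\textbf{(A3)}] $\Delta_n=f(\Phi_n)$, where
$f\colon\mathsf Z\to\mathbb R^d$ satisfies $\|f_i^2\|_V<\infty$ and $\pi(f_i)=0$
for each $i$.
\end{itemize}

The initial condition $(\Phi_0,\tth_0)$ is fixed and arbitrary, and $\E_\pi$
denotes expectation for the stationary chain. The symbol $\|\cdot\|$ is the
Euclidean norm or its operator norm. Constants, written $K$ or hidden in
$O(\cdot)$, may change from line to line and may depend on the initial
condition, but never on time indices. Set
\[
\varrho_*=\min\{-\Real(\lambda):\lambda\text{ is an eigenvalue of }A\},
\qquad R_j=\E_\pi[\Delta_0\Delta_j^\T].
\]

The Markov property enters only through the following standard estimates
(compare \cite[Thm.~16.1.5]{MT}). A proof is included in Appendix~\ref{a:corr}.

\begin{lemma}\label{t:corr}
Assume (A1) and (A3), and let $r=\sqrt\rho$. For all $j,k\ge0$,
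\[
\|\E[\Delta_k]\|\le Kr^k,\qquad \|R_j\|\le Kr^j,\qquad
\bigl\|\E[\Delta_k\Delta_{k+j}^\T]-R_j\bigr\|\le Kr^{k+j}.
\]
\end{lemma}

The asymptotic covariance of the noise is the convergent series
\[
\Sigma_\Delta=R_0+\sum_{j\ge1}(R_j+R_j^\T).
\]
It is positive semi-definite, being the limit of the stationary covariance of
$n^{-1/2}(\Delta_1+\dots+\Delta_n)$.

\subsection{Scaling of the Parameter Sequence}

Put $S_n=n\tth_n$, $B=I+A$ and $B_n=I+B/n$. Multiplying \eqref{e:SA} by $n+1$
gives
\begin{equation}\label{e:S}
S_{n+1}=B_nS_n+\Delta_{n+1}\quad(n\ge1),\qquad S_1=B\tth_0+\Delta_1 .
\end{equation}
Let $M_n=\E[S_nS_n^\T]=n^2\Cov(\theta_n)$. Taking second moments in the identity
$S_{n+1}-\Delta_{n+1}=B_nS_n$ yields the exact recursion
\begin{equation}\label{e:M}
M_{n+1}=B_nM_nB_n^\T+Q_{n+1},
\end{equation}
whose forcing term is the symmetric matrix
\begin{equation}\label{e:Q}
Q_n=\E[S_n\Delta_n^\T]+\E[\Delta_nS_n^\T]-\E[\Delta_n\Delta_n^\T].
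\end{equation}
For centered i.i.d.\ noise, $Q_n$ would be identically equal to $\Sigma_\Delta$.

\subsection{Mean Square Error Bounds}

\begin{theorem}\label{t:main}
Under (A1)--(A3), the following hold for the recursion \eqref{e:SA}.
\begin{enumerate}
\item[(i)] If $\varrho_*>\half$, then for every $0<\delta<\min(1,2\varrho_*-1)$,
\[
\Cov(\theta_n)=n^{-1}\Sigma_\theta+O(n^{-1-\delta}),
\]
where $\Sigma_\theta\ge0$ is the unique solution of \eqref{e:lyap}.
\item[(ii)] Let $v\in\mathbb C^d$ satisfy $v^\T A=\lambda v^\T$ and
$\Sigma_\Delta v\ne0$, and put $\varrho_0=-\Real(\lambda)$. If $\varrho_0<\half$,
then
\[
\lim_{n\to\infty}n^{2\varrho_0}\,\E\bigl[|v^\T\tth_n|^2\bigr]
\quad\text{exists and belongs to }(0,\infty).
\]
\item[(iii)] If $v$ and $\varrho_0$ are as in (ii) but $\varrho_0=\half$, then
$\E\bigl[|v^\T\tth_n|^2\bigr]\sim(v^\T\Sigma_\Delta\bar v)\,n^{-1}\log n$.
\end{enumerate}
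\end{theorem}

\subsection{Implications}

Parts (i) and (ii) contain \cite[Thm.~2.4]{CDBM}. In case (i),
$n\,\E[\|\tth_n\|^2]\to\trace(\Sigma_\theta)$, and this limit is positive unless
$\Sigma_\Delta=0$. In case (ii), $n^{2\varrho}\,\E[|v^\T\tth_n|^2]$ tends to $0$
for $\varrho<\varrho_0$ and to $\infty$ for $\varrho>\varrho_0$, which is the
meaning of ``rate $n^{-2\varrho_0}$'' in that paper. The step-size $g/n$, with
$g>0$, is handled by applying the theorem to $(gA,gf)$.

For $\half<\varrho_*<1$, the threshold $2\varrho_*-1$ in (i) cannot be raised in
general. Indeed, if $d=1$, $f=0$ and $\tth_0=1$, then
$\tth_n^{\,2}=\prod_{l=1}^n(1-\varrho_*/l)^2$ has exact order $n^{-2\varrho_*}$.

\subsection{Proof of Theorem~\ref{t:main}}

The proof rests on two propositions, established in Appendices~\ref{a:forcing}
and~\ref{a:chung}. The first identifies the forcing term, and the second is
deterministic.

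\begin{proposition}\label{t:forcing}
Under (A1) and (A3), $Q_n=\Sigma_\Delta+O(1/n)$ for any matrix $A$.
\end{proposition}

\begin{proposition}\label{t:chung}
If a sequence of $d\times d$ matrices satisfies
$X_{n+1}=B_nX_nB_n^\T+O(n^{-s})$, then $X_n=O(n^\gamma)$ for every
$\gamma>\max(2-2\varrho_*,\,1-s)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:main} (i)]
Since $\half I+A$ is Hurwitz and $\Sigma_\Delta\ge0$, equation \eqref{e:lyap} has
a unique solution, and $\Sigma_\theta\ge0$. In terms of $B$ the equation reads
$B\Sigma_\theta+\Sigma_\theta B^\T=\Sigma_\theta-\Sigma_\Delta$, so that
\[
B_n(n\Sigma_\theta)B_n^\T
=(n+1)\Sigma_\theta-\Sigma_\Delta+n^{-1}B\Sigma_\theta B^\T .
\]
Hence, by \eqref{e:M}, the difference $X_n=M_n-n\Sigma_\theta$ satisfies
\begin{equation}\label{e:X}
X_{n+1}=B_nX_nB_n^\T+(Q_{n+1}-\Sigma_\Delta)+n^{-1}B\Sigma_\theta B^\T .
\end{equation}
The last two terms are $O(1/n)$ by Proposition~\ref{t:forcing}.
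Proposition~\ref{t:chung}, with $s=1$ and $\gamma=1-\delta$, gives
$X_n=O(n^{1-\delta})$. Divide by $n^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} (ii) and (iii)]
Let $\mu=1+\lambda$ and $m_n=v^\T M_n\bar v=n^2\,\E[|v^\T\tth_n|^2]$. Since
$v^\T B_n=(1+\mu/n)v^\T$, equation \eqref{e:M} gives the real scalar recursion
\[
m_{n+1}=|1+\mu/n|^2\,m_n+q_{n+1},\qquad q_n=v^\T Q_n\bar v .
\]
By Proposition~\ref{t:forcing}, $q_n\to\sigma^2:=v^\T\Sigma_\Delta\bar v$. This
limit is positive because $\Sigma_\Delta\ge0$ and $\Sigma_\Delta v\neq0$.

Let $p_n=\prod_{l=1}^{n-1}|1+\mu/l|^2$. No factor vanishes, as
$\Real(\mu)=1-\varrho_0>0$, and the logarithm of the $l$th factor is
$2(1-\varrho_0)/l+O(l^{-2})$. Thus $p_n\sim c\,n^{2-2\varrho_0}$ for some $c>0$,
and
\begin{equation}\label{e:incr}
\frac{m_{n+1}}{p_{n+1}}-\frac{m_n}{p_n}=\frac{q_{n+1}}{p_{n+1}}
\sim\frac{\sigma^2}{c}\,n^{2\varrho_0-2}.
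\end{equation}
If $\varrho_0<\half$, these increments are summable, so $m_n/p_n$ has a finite
limit. The sequence $m_n/p_n$ is non-negative and, by \eqref{e:incr}, eventually
strictly increasing, so the limit is positive. This proves (ii). If
$\varrho_0=\half$, summing \eqref{e:incr} gives
$m_n/p_n\sim c^{-1}\sigma^2\log n$. Hence $m_n\sim\sigma^2n\log n$, which
is (iii).
\end{proof}

\subsection{Finer Error Bound}

The next term of the expansion involves one more statistic of the noise,
$\Gamma=\sum_{j\ge1}jR_j$.

\begin{theorem}\label{t:finer}
Assume (A1)--(A3) and $\varrho_*>1$. Then \eqref{e:second} holds for every
$0<\delta<\min(1,2\varrho_*-2)$, where $\Sigma_{\theta,2}$ is the unique solution
of
\begin{equation}\label{e:lyap2}
B(\Sigma_{\theta,2}+\Gamma)+(\Sigma_{\theta,2}+\Gamma^\T)B^\T
+B\Sigma_\theta B^\T=0 .
\end{equation}
\end{theorem}

Appendix~\ref{a:finer} checks that this is the coefficient found in
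\cite[Thm.~2.11]{CDBM}, and proves the following refinement of
Proposition~\ref{t:forcing}.

\begin{proposition}\label{t:forcing2}
Under (A1) and (A3),
$Q_n=\Sigma_\Delta+n^{-1}(B\Gamma+\Gamma^\T B^\T)+O(n^{-2})$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:finer}]
The matrix $B$ is Hurwitz, so \eqref{e:lyap2} has a unique solution. Put
$Y_n=X_n-\Sigma_{\theta,2}$. By \eqref{e:X} and Proposition~\ref{t:forcing2},
the difference $Y_{n+1}-B_nY_nB_n^\T$ equals $n^{-1}$ times the left side of
\eqref{e:lyap2}, plus $O(n^{-2})$. It is therefore $O(n^{-2})$.
Proposition~\ref{t:chung}, with $s=2$ and $\gamma=-\delta$, gives
$Y_n=O(n^{-\delta})$. Divide by $n^2$.
\end{proof}

\section{Conclusions}

For the recursion \eqref{e:SA}, the memory of the noise affects the second
moment only through the forcing term $Q_n$, which can be computed directly from
autocovariances. The proofs apply without change to any square-integrable noise
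sequence, Markovian or not, that satisfies the bounds of Lemma~\ref{t:corr} for
some $r<1$ and some stationary autocovariance sequence $\{R_j\}$.

The argument does rely on the weights in $S_n$ being deterministic. When $A$ is
replaced by a function of the chain, new phenomena appear: \cite{BCDKM} contains
a linear example, driven by a geometrically ergodic chain, in which the second
moment diverges.

\begin{thebibliography}{99}

\bibitem{Bercu}
B.~Bercu.
A martingale approach for the elephant random walk.
\emph{J. Phys. A}, 51:015201, 2018.

\bibitem{BCDKM}
V.~Borkar, S.~Chen, A.~Devraj, I.~Kontoyiannis, and S.~Meyn.
The ODE method for asymptotic statistics in stochastic approximation and
reinforcement learning. arXiv:2110.14427.

\bibitem{Chandak}
S.~Chandak.
Concentration and mean-square bounds for contractive stochastic approximation:
a unified elementary approach. arXiv:2607.17595, 2026.

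\bibitem{CYOB}
S.~Chandak, A.~Yadav, A.~Ozgur, and N.~Bambos.
Heavy-tailed and long-range dependent noise in stochastic approximation:
a finite-time analysis. arXiv:2603.19648, 2026.

\bibitem{CDBM}
S.~Chen, A.~M. Devraj, A.~Bu\v{s}i\'c, and S.~Meyn.
Explicit mean-square error bounds for Monte-Carlo and linear stochastic
approximation. In \emph{AISTATS}, PMLR 108:4173--4183, 2020.
Numbering refers to arXiv:2002.02584.

\bibitem{Chung}
K.~L. Chung.
On a stochastic approximation method.
\emph{Ann. Math. Statist.}, 25:463--483, 1954.

\bibitem{GL}
L.~Guo and L.~Ljung.
Performance analysis of general tracking algorithms.
\emph{IEEE Trans. Automat. Control}, 40:1388--1402, 1995.

\bibitem{HKM}
S.~U. Haque, S.~Khodadadian, and S.~T. Maguluri.
Tight finite time bounds of two-time-scale linear stochastic approximation with
Markovian noise. arXiv:2401.00364.

\bibitem{Kaledin}
M.~Kaledin, E.~Moulines, A.~Naumov, V.~Tadic, and H.-T. Wai.
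Finite time analysis of linear two-timescale stochastic approximation with
Markovian noise. arXiv:2002.01268, 2020.

\bibitem{LM}
C.~K. Lauand and S.~Meyn.
Revisiting step-size assumptions in stochastic approximation. arXiv:2405.17834.

\bibitem{MP}
M.~M\'etivier and P.~Priouret.
Applications of a Kushner and Clark lemma to general classes of stochastic
algorithms. \emph{IEEE Trans. Inform. Theory}, 30:140--151, 1984.

\bibitem{MT}
S.~P. Meyn and R.~L. Tweedie.
\emph{Markov Chains and Stochastic Stability}.
Cambridge University Press, second edition, 2009.

\bibitem{RM}
H.~Robbins and S.~Monro.
A stochastic approximation method.
\emph{Ann. Math. Statist.}, 22:400--407, 1951.

\bibitem{Zhang}
L.-X. Zhang.
Central limit theorems of a recursive stochastic algorithm with applications to
adaptive designs. arXiv:1602.05708, 2016.

\end{thebibliography}

\appendix
\section{Appendices}

Throughout, $H_{n,k}=B_{n-1}\cdots B_k$ for $1\le k<n$, and $H_{n,n}=I$.

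\subsection{Proof of Lemma~\ref{t:corr}}\label{a:corr}

By (A3), $\|f\|^2\le KV$, so each $\Delta_k$ is square integrable by (A1). Let
$\nu=P^j(z,\cdot)-\pi$. Taking $g=\pm V$ on the two sets of a Hahn decomposition
of $\nu$, the bound \eqref{e:Vuni} gives $|\nu|(V)\le K_V\rho^jV(z)$. Since
$|\nu|(1)\le2$ and $\pi(f)=0$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{e:Pf}
\|P^jf(z)\|=\|\nu(f)\|\le\sqrt{|\nu|(1)\;|\nu|(\|f\|^2)}\le Kr^j\sqrt{V(z)} .
\end{equation}
This proves the first bound. It also shows that $g_j=f\,(P^jf)^\T$ satisfies
$\|g_j(z)\|\le Kr^jV(z)$. By the Markov property, $R_j=\pi(g_j)$ and
$\E[\Delta_k\Delta_{k+j}^\T]=P^kg_j(\Phi_0)$. The second bound now follows from
$\pi(V)<\infty$, and the third from \eqref{e:Vuni} applied to the entries of
$g_j$, because $\rho^k\le r^k$. \qed

\subsection{Proof of Proposition~\ref{t:forcing}}\label{a:forcing}

Let $b=\max(1,\|B\|)$. Expanding the product and using Bernoulli's inequality
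$1+b/l\le(1+1/l)^b$ gives
\[
\|H_{n,k}-I\|\le\prod_{l=k}^{n-1}(1+b/l)-1\le(n/k)^b-1 .
\]
In particular, $\|H_{n,k}\|\le n^b$. Now take $k=n-j$ and $x=n/k$, so that
$1\le x\le1+j$ and $1-1/x=j/n$. The mean value theorem gives
$x^b-1\le b\,x^b(1-1/x)$, and therefore
\begin{equation}\label{e:H}
\|H_{n,n-j}-I\|\le b\,(1+j)^{b+1}/n,\qquad 0\le j<n .
\end{equation}
Iterating \eqref{e:S} gives
$S_n=H_{n,1}B\tth_0+\sum_{j=0}^{n-1}H_{n,n-j}\Delta_{n-j}$. Multiply by
$\Delta_n^\T$ and take expectations. By Lemma~\ref{t:corr}, replacing
$\E[\Delta_n]$ by $0$ and $\E[\Delta_{n-j}\Delta_n^\T]$ by $R_j$ changes each of
the $n+1$ terms by at most $Kn^br^n$. Thus
\begin{equation}\label{e:cross}
\E[S_n\Delta_n^\T]=\sum_{j=0}^{n-1}H_{n,n-j}R_j+O(n^{b+1}r^n).
\end{equation}
By \eqref{e:H} and $\|R_j\|\le Kr^j$, the right side is $\sum_{j\ge0}R_j+O(1/n)$.
Substitute this and $\E[\Delta_n\Delta_n^\T]=R_0+O(r^n)$ into \eqref{e:Q}. \qed

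\subsection{Proof of Proposition~\ref{t:chung}}\label{a:chung}

The largest real part of an eigenvalue of $B$ is $1-\varrho_*$. Choose
$\varepsilon>0$ with $1-\varrho_*+\varepsilon<\gamma/2$, and a basis of
$\mathbb C^d$ in which $B$ has Jordan form with $\varepsilon$ in place of $1$
above the diagonal. Let $\|\cdot\|_*$ be the maximum absolute row sum in this
basis, a submultiplicative norm. With $\mu$ ranging over the eigenvalues of $B$,
\[
\|B_l\|_*\le\max_\mu|1+\mu/l|+\frac{\varepsilon}{l}
=1+\frac{1-\varrho_*+\varepsilon}{l}+O(l^{-2}),
\]
which is at most $(1+1/l)^{\gamma/2}$ for all large $l$. Multiplying these bounds
gives $\|H_{n,k}\|\le K(n/k)^{\gamma/2}$, where $K$ absorbs the finitely many
exceptional factors and the change of norm.

Set $W_1=X_1$ and $W_{k+1}=X_{k+1}-B_kX_kB_k^\T$, so that $\|W_k\|\le Kk^{-s}$.
Since $\gamma+s>1$,
\[
\|X_n\|=\Bigl\|\sum_{k=1}^nH_{n,k}W_kH_{n,k}^\T\Bigr\|
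\le Kn^\gamma\sum_{k\ge1}k^{-\gamma-s}=O(n^\gamma).
\]
This completes the proof, and with it the proof of Theorem~\ref{t:main}. \qed

\subsection{Proofs for the finer error bound}\label{a:finer}

\begin{proof}[Proof of Proposition~\ref{t:forcing2}]
Summing the identity $H_{n,l}-H_{n,l+1}=H_{n,l+1}B/l$ gives, for $0\le j<n$,
\[
H_{n,n-j}-I-\frac jnB
=\sum_{l=n-j}^{n-1}\Bigl[\frac1l\,(H_{n,l+1}-I)+\frac{n-l}{nl}\,I\Bigr]B .
\]
In this sum $1/l\le(1+j)/n$ and $n-l\le j$, so by \eqref{e:H} its norm is at most
$K(1+j)^{b+3}/n^2$. Inserting this estimate in \eqref{e:cross} gives
\[
\E[S_n\Delta_n^\T]=\sum_{j\ge0}R_j+n^{-1}B\Gamma+O(n^{-2}),
\]
and the claim follows from \eqref{e:Q} as before.
\end{proof}

\paragraph{Agreement with the coefficient in \cite{CDBM}.}
That paper expresses the $n^{-2}$ coefficient through the zero-mean solutions of
two Poisson equations, $h_1-Ph_1=f$ and $h_2-Ph_2=h_1$. These are
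$h_1=\sum_{j\ge0}P^jf$ and $h_2=\sum_{j\ge0}(j+1)P^jf$, and both are bounded by
$K\sqrt V$ in view of \eqref{e:Pf}. Let $\Sigma_Z=\pi(h_1h_1^\T)$, and let
\[
L=\pi(h_1h_2^\T)-\pi\bigl(Ph_1\,(Ph_2)^\T\bigr).
\]
In the notation of \cite{CDBM},
$L=\E_\pi[\Delta^m_n\widehat Z_n^\T]=\Cov_\pi(\Delta^m_n,\widehat\Delta^m_n)$.
The coefficient stated there is $\Sigma'=\Sigma_\sharp+\Sigma_Z-L-L^\T$, where
\begin{equation}\label{e:old}
B(\Sigma_\sharp-L^\T)+(\Sigma_\sharp-L)B^\T+A\Sigma_\theta A^\T-\Sigma_\Delta=0 .
\end{equation}
Substituting $h_2=h_1+Ph_2$ and $Ph_1=h_1-f$ gives
$L=\Sigma_Z+\pi\bigl(f\,(Ph_2)^\T\bigr)=\Sigma_Z+\Gamma$. Hence
$\Sigma_\sharp-L^\T=\Sigma'+\Gamma$ and $\Sigma_\sharp-L=\Sigma'+\Gamma^\T$.
Moreover, $A\Sigma_\theta A^\T-\Sigma_\Delta=B\Sigma_\theta B^\T$ by
\eqref{e:lyap}. Equation \eqref{e:old} therefore says that $\Sigma'$ solves
\eqref{e:lyap2}, and so $\Sigma'=\Sigma_{\theta,2}$.

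\end{document}
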